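\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\compat}{\leftrightarrow}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Orthomodular representations of effect algebras]{Orthomodular representations of lattice ordered and homogeneous effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice ordered effect algebras generalize both orthomodular lattices and MV-algebras. We prove two representation theorems that hold for all of them. First, every lattice ordered effect algebra $E$ is the quotient of an orthomodular lattice $O(E)$ by a group of automorphisms, and the quotient map induces a bijection between the blocks. Second, $E$ embeds into an ultraproduct of algebras obtained by attaching finitely many finite MV-algebras to $O(E)$. This extends the theorems of Chang and Di Nola from MV-algebras to lattice ordered effect algebras. With an orthoalgebra in place of an orthomodular lattice, the first theorem holds for a class of homogeneous effect algebras that includes the orthocomplete ones. We also solve a problem of Jen\v ca by proving that an orthocomplete homogeneous effect algebra is a lattice whenever its sharp elements form a lattice. Finally, we give a countable homogeneous effect algebra which is not a block-preserving image of any orthoalgebra.
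\end{abstract}

\keywords{effect algebra, orthomodular lattice, MV-algebra, block, ultraproduct}
\subjclass{Primary 06C15; Secondary 03G12, 06D35}

\maketitle

\section{Introduction}

Effect algebras \cite{FB}, also known as D-posets \cite{KC}, describe events that may be both incompatible and unsharp. Each of these two phenomena has its own classical theory. Incompatible sharp events form orthomodular lattices \cite{Kal} or, more generally, orthoalgebras. Compatible unsharp events form MV-algebras \cite{CDM}.

Rie\v canov\'a \cite{Rie} showed that a lattice ordered effect algebra is covered by MV-algebras, its blocks, just as an orthomodular lattice is covered by Boolean algebras. Jen\v ca \cite{J01} introduced homogeneous effect algebras as a common setting for her theorem and for the block theory of orthoalgebras. These theorems identify the pieces of an effect algebra. They do not say how the pieces fit together.

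For a single MV-algebra, two descriptions are available. It is the quotient of a Boolean algebra by a group of automorphisms \cite{J04,J07a}. It also embeds into an ultraproduct of finite MV-algebras; this is a form of the completeness theorem of Chang \cite{Cha} and of the representation theorem of Di Nola \cite{DiN}.

With several blocks, the known representations rest on additional assumptions. Jen\v ca proved that every \emph{finite} homogeneous effect algebra is a block-preserving image of an orthoalgebra \cite{J03}. He then proved that every \emph{complete} lattice ordered effect algebra is a block-preserving image of an orthomodular lattice, into which it embeds as a lattice \cite{J07b}. The triple representations of \cite{J10,NP12} require a least sharp element above every element. The general case cannot be reached by completion. Indeed, the sharp elements of a complete lattice ordered effect algebra form a complete orthomodular lattice \cite{JR}, and by a recent preprint of Higuchi \cite{Hig} some orthomodular lattices embed into no complete one. So the following question remains.

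\begin{question}
Let $E$ be an arbitrary lattice ordered effect algebra.
\begin{itemize}
\item Is $E$ a quotient of an orthomodular lattice with the same block structure?
\item Can $E$ be built from an orthomodular lattice and finite MV-algebras?
\end{itemize}
\end{question}

We show that both answers are positive. In Theorem \ref{cover} we construct an orthomodular lattice $O(E)$ with a group action whose orbit space is $E$ and whose fixed points are the sharp elements of $E$. The blocks of $O(E)$ are exactly the preimages of the blocks of $E$. The construction applies to a class of homogeneous effect algebras, called \emph{tame}, which also contains all orthocomplete ones. In Theorem \ref{ultra} we embed $E$ into an ultraproduct of \emph{finite smearings} of $O(E)$. Hence these explicit algebras generate the variety of lattice ordered effect algebras, and every lattice ordered effect algebra embeds into a sharply dominating one. Theorem \ref{problem} solves Problem 10.1 of \cite{J10}. In the last section we show that Theorem \ref{cover} fails for general homogeneous effect algebras, even countable ones.

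The idea of measuring finite unions of intervals by their length is taken from \cite{J04,J07b}. The new tool is a space of \emph{points} of $E$. At each point, all the blocks that see the point map coherently into one MV-chain.

\section{Definitions and basic relationships}

Our general references are \cite{DP,CDM,Kal}. An \emph{effect algebra} is a set $E$ with elements $0,1$ and a commutative and associative partial operation $\oplus$, such that each $a$ has a unique $a'$ with $a\oplus a'=1$, and $a\oplus1$ exists only for $a=0$. We write $a\perp b$ iff $a\oplus b$ exists. If $a\oplus c=b$, we write $a\leq b$ and $c=b\ominus a$. A \emph{morphism} preserves $1$ and existing sums. A \emph{sub-effect algebra} contains $1$ and is closed under $\ominus$.

An element $a$ is \emph{sharp} iff $a\land a'=0$, and $E_S$ is the set of sharp elements. We call $E$ an \emph{orthoalgebra} iff $E=E_S$, and \emph{sharply dominating} iff there is a least sharp element above every element. An element $h$ is \emph{hypermeager} \cite{NP13} iff $h\leq h'$. The hypermeager elements form a down-set, always denoted by $H$.

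A set $X\subseteq E$ is \emph{compatible} iff every finite subset of $X$ consists of subsums of a single sum $c_1\oplus\dots\oplus c_m$. It is \emph{internally compatible} iff the $c_i$ can always be taken in $X$. We write $a\compat b$ iff $\{a,b\}$ is compatible.

The \emph{Riesz decomposition property} says that every $u\leq v_1\oplus v_2$ has the form $u_1\oplus u_2$ with $u_i\leq v_i$. It implies \emph{interpolation}: the common lower bounds of two elements form a directed set. An effect algebra is \emph{homogeneous} iff the decomposition exists whenever $u\leq v_1\oplus v_2\leq u'$. A \emph{block} is a maximal sub-effect algebra with the Riesz decomposition property.

\begin{proposition}[\cite{J01,Rie}]\label{known}
Orthoalgebras and lattice ordered effect algebras are homogeneous. Let $E$ be homogeneous.
\begin{enumerate}
\item[(a)] Every finite compatible set, and every internally compatible set containing $1$, lies in a block.
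\item[(b)] If $B$ is a block, $a\in B$ and $x\leq a,a'$, then $x\in B$. In particular, $[0,h]\subseteq B$ for $h\in B\cap H$.
\item[(c)] $E_S$ is a sub-effect algebra of $E$ and an orthoalgebra.
\item[(d)] If $E$ is a lattice, its blocks are sublattices and coincide with the maximal pairwise compatible sets.
\end{enumerate}
\end{proposition}

We identify orthomodular lattices with lattice ordered orthoalgebras, and MV-algebras with lattice ordered effect algebras having the Riesz decomposition property. The blocks of an orthoalgebra are its maximal Boolean subalgebras. Whenever $a\land b$ exists, we put $a\dm b=a\ominus(a\land b)$. A subscript, as in $\land_B$, indicates the subalgebra in which an operation is computed.

We use the following standard facts about MV-algebras. Every MV-algebra is a subdirect product of MV-chains. Every MV-chain is an interval $[0,1]$ in a totally ordered abelian group, whose operations we write as $+$ and $-$. The quotient by a prime ideal is a chain. Disjoint elements are orthogonal, and the elements disjoint from a given one form an ideal, its \emph{annihilator}. The ideal generated by $h$ consists of the finite sums of elements of $[0,h]$. The join of two hypermeager elements is hypermeager.

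\begin{definition}
A homogeneous effect algebra $E$ is \emph{tame} iff $n(a)=a\land a'$ exists for all $a\in E$ and $h\land k$ exists for all $h,k\in H$.
\end{definition}

In a tame effect algebra every orthogonal pair $a,b$ has a meet, namely $n(a)\land n(b)$. So the next lemma applies; compare \cite{NP13}.

\begin{lemma}\label{mvblocks}
If every orthogonal pair in a homogeneous effect algebra has a meet, then every block is an MV-algebra.
\end{lemma}
\begin{proof}
Let $a,b$ belong to a block $B$. Since $a\leq b\oplus b'$, there is $c\in B$ with $c\leq a,b$ and $a\ominus c\leq b'$. Then $a\ominus c\perp b\ominus c$. The meet $m$ of these two elements lies in $B$ by Proposition \ref{known}(b). Let $x\in B$ and $x\leq a,b$. Interpolation gives $y$ with $c,x\leq y\leq a,b$. Then $y\ominus c\leq m$, so $x\leq c\oplus m$. Thus $a\land_Bb=c\oplus m$.
\end{proof}

An effect algebra has the \emph{maximality property} iff every pair has a maximal lower bound. Applying this to $a\ominus c$ and $b\ominus c$, we see that every lower bound $c$ of $a,b$ then lies below a maximal one. An effect algebra is \emph{orthocomplete} iff, for every family whose finite sums exist, these sums have a supremum, called the sum of the family. Orthocomplete effect algebras have the maximality property \cite{Tka}. They are also \emph{Archimedean}: no nonzero element has all its multiples defined.

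\begin{proposition}\label{tame}
Orthoalgebras, lattice ordered effect algebras and homogeneous effect algebras with the maximality property are tame. In particular, finite and orthocomplete homogeneous effect algebras are tame.
\end{proposition}
\begin{proof}
Only the third case needs a proof. There, it suffices to show that the relevant sets of lower bounds are directed. The lower bounds of an orthogonal pair lie in any block containing the pair, so they are directed by interpolation. Hence $n(a)$ exists, and the blocks are MV-algebras by Lemma \ref{mvblocks}.

Let $u,v\leq h,k$, where $h,k\in H$. In a block containing $h$ or $k$, the meet of $u$ and $v$ is their meet in $E$. So their join $u\oplus(v\dm u)$ is the same in all these blocks, and it lies below both $h$ and $k$.
\end{proof}

\section{Points of tame effect algebras}

In this section and the next, $E$ is a tame effect algebra.

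Let $U$ be maximal among the nonempty subsets of $H\setminus\{0\}$ that are closed under $\land$. The up-set $p$ generated by $U$ in $E$ is called a \emph{point}. By maximality, every $k\in H\setminus U$ is disjoint from some member of $U$; in particular, $p\cap H=U$. Any two members of $p$ have a common lower bound in $p\cap H$. By Zorn's lemma, every nonzero element of $H$ belongs to a point. We say that a block $B$ \emph{sees} $p$ iff $B\cap p\cap H\neq\emptyset$.

\begin{lemma}\label{prime}
If a block $B$ sees $p$, then $B\setminus p$ is a prime ideal of $B$.
\end{lemma}
\begin{proof}
Put $U_B=B\cap p\cap H$. By Proposition \ref{known}(b), every member of $p$ lies above a member of $U_B$. Hence $B\cap p$ is a proper lattice filter of $B$. If $a\in B\setminus p$ and $h\in U_B$, then $a\land_Bh\in H\setminus p$, so $a\land_Bk=0$ for some $k\in U_B$. Thus $B\setminus p$ is the directed union of the annihilators of the members of $U_B$.
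\end{proof}

The chains $B/(B\setminus p)$ can be amalgamated.

\begin{proposition}\label{eval}
For every point $p$ there are a nontrivial MV-chain $C_p$ and a map $e_p:E\to C_p$ with the following properties.
\begin{enumerate}
\item[(a)] $e_p(a)>0$ iff $a\in p$.
\item[(b)] On every block that sees $p$, $e_p$ is a homomorphism of MV-algebras.
\item[(c)] $0<e_p(a)<1$ iff $n(a)\in p$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $h\in p\cap H$, let $A_h$ consist of all finite sums of elements of $[0,h]$ and of the complements of these sums. In any block containing $h$, this is an ideal together with its complements, hence an MV-subalgebra. Its operations are determined by $\oplus$, so they do not depend on the block. Let $C_h$ be the chain $A_h/(A_h\setminus p)$.

If $k\leq h$ in $p\cap H$, the inclusion $A_k\subseteq A_h$ induces an embedding $C_k\to C_h$. This embedding is onto when $h\ominus k\notin p$, because every $x\leq h$ is then congruent to $x\land k$.

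For $h,k\in p\cap H$, write $k\preceq h$ iff $k\dm h\notin p$. Since $k\dm h$ and $h\dm k$ are disjoint, any two elements are $\preceq$-comparable. For $k\preceq h$ we have an embedding
$$C_k\cong C_{k\land h}\to C_h.$$
Suppose $l\preceq k\preceq h$, and put $j=l\land k\land h$. Then
$$l\ominus j=(l\dm k)\oplus((l\land k)\dm h),\qquad (l\land k)\dm h\leq k\dm h.$$
So $l\ominus j\notin p$ by Lemma \ref{prime}. Hence $l\preceq h$, and every class in $C_l$ has a representative in $A_j$. Evaluating on such representatives, we see that $C_l\to C_h$ is the composite $C_l\to C_k\to C_h$. Let $C_p$ be the direct limit of this system, and let $\pi_h:A_h\to C_p$ be the canonical homomorphisms.

Let $B$ see $p$. As $B\cap H$ is closed under $\lor_B$, the algebras $A_h$ with $h\in B\cap p\cap H$ form a directed family, whose union $A$ contains $B\cap H$. The maps $\pi_h$ combine to a homomorphism $A\to C_p$ with kernel $A\setminus p$. Modulo the prime ideal $B\setminus p$, every $a\in B$ is congruent to $n=n(a)$ or to $n'$, and both lie in $A$. So this homomorphism extends to a homomorphism $B\to C_p$ with kernel $B\setminus p$. Its value at $a$ is
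$$
e_p(a)=\begin{cases}
0&\text{if }a\notin p,\\
1&\text{if }a\in p,\ n\notin p,\\
\pi_n(n)&\text{if }n\in p,\ a\ominus n\notin p,\\
\pi_n(n')&\text{if }n\in p,\ a\ominus n\in p.
\end{cases}
$$
This rule does not involve $B$. We use it to define $e_p$ on all of $E$, and (a)--(c) follow.
\end{proof}

Let $e:E\to\prod_pC_p$ be the map with coordinates $e_p$. Operations on functions are pointwise. We put
$$[a]=\{p:a\in p\},\qquad \dom(a)=[a]\cup[a'],\qquad \nu_a=e(n(a)).$$
By Proposition \ref{eval}, at every point
\begin{equation}\label{nu}
\nu_a(p)\leq1-\nu_a(p)\quad\text{and}\quad e_p(a)\in\{\nu_a(p),1-\nu_a(p)\}.
\end{equation}
If a block $B$ does not see $p$, then $e_p$ maps $B$ into $\{0,1\}$ and vanishes on $B\cap H$. In particular, $e$ preserves the joins in $B\cap H$ for every block $B$.

The map $e$ need not be a morphism, but additivity can fail in only one way.

\begin{lemma}\label{rules}~
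\begin{enumerate}
\item[(a)] Let $a\perp b$. At every point, either $e_p(a\oplus b)=e_p(a)+e_p(b)$, or $e_p(a)=e_p(b)=0$ and $e_p(a\oplus b)=1$. Hence $e$ is isotone, and $e(a')=1-e(a)$ on $\dom(a)$.
\item[(b)] If $d\leq n(a)$, then $e(a\ominus d)=e(a)-e(d)$.
\item[(c)] If $a\land b$ exists, then $e(a\land b)=e(a)\land e(b)$.
\item[(d)] If $h\in H$ and $h\land a$ exists, then $e(h\dm a)=e(h)\dm e(a)$, and $e(h)\leq e(a)$ implies $h\leq a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a block containing $a$ and $b$. If it sees $p$, we are done. Otherwise the three values lie in $\{0,1\}$. Moreover, $a$ and $b$ are not both in $p$, since their common lower bounds belong to the block. If one of them is in $p$, so is $a\oplus b$.

(b) If $a\notin p$, all three values vanish at $p$. Otherwise take $h\in p\cap H$ below $a$. A block containing $h$ and $a$ sees $p$ and contains $d$.

(c) We may assume $a,b\in p$. Then $m=a\land b\in p$. By (a), $e_p(a)=e_p(m)+e_p(a\ominus m)$, and likewise for $b$. The elements $a\ominus m$ and $b\ominus m$ are disjoint, so one of them is not in $p$.

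(d) The equation follows from (b) and (c). An element of $H$ lying in no point is zero.
\end{proof}

Let $M$ be the MV-subalgebra of $\prod_pC_p$ generated by $e(H)$. The next result takes the place of a completeness assumption.

\begin{proposition}\label{down}
If $f\in M$, $k\in H$ and $f\leq e(k)$, then $f=e(d)$ for some $d\leq k$.
\end{proposition}
\begin{proof}
Write $f=\tau(e(h_1),\dots,e(h_m))$, where $\tau$ is an MV-term, $h_i\in H$ and $h_1=k$. By induction on $\tau$, there is a positive integer $\lambda$ such that
$$|\tau(x_1,\dots,x_m)-\tau(y_1,\dots,y_m)|\leq\lambda\sum_i|x_i-y_i|$$
in every MV-chain. For each $j$, compute
$$d_j=(k\land h_j)\land\tau(h_1\land h_j,\dots,h_m\land h_j)$$
in a block containing $h_j$. This block sees every point of $[h_j]$, and $e(d_j)$ vanishes elsewhere. Therefore
$$e(d_j)\leq f+\lambda\sum_ie(h_i\dm h_j).$$
At a point where $e_p(h_j)$ is the largest of the values $e_p(h_i)$, the last sum vanishes and $e_p(d_j)=f(p)$.

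Let $c_j$ be obtained from $d_j$ by applying each of the $m$ maps $x\mapsto x\dm(h_i\dm h_j)$ exactly $\lambda$ times. By Lemma \ref{rules}(d), $e(c_j)\leq f$, and at every point equality holds for some $j$. All $c_j$ lie below $k$. Their join in a block containing $k$ is the required $d$.
\end{proof}

\section{Sharp covers}

Put $\Omega=\{(p,t):p\text{ is a point},\ 0<t\in C_p\}$. For functions $f\leq g$ in $\prod_pC_p$ and for $a\in E$, let
$$(f,g]=\{(p,t):f(p)<t\leq g(p)\},\qquad\Omega(a)=(0,e(a)].$$
A set $X\subseteq\Omega$ is \emph{measurable} iff its fibre over each point is a finite union of intervals $(s,t]$. Its \emph{length} $|X|\in\prod_pC_p$ assigns to $p$ the total length of that fibre. Length is finitely additive. A fibre of length $0$ is empty, and a fibre of length $1$ is full.

Let $\BB$ be the Boolean algebra generated by the sets $(0,f]$ with $f\in M$. Every $K\in\BB$ is a finite disjoint union of sets $(f,g]$ with $f,g\in M$, so $|K|\in M$. Let $G$ be the group of those permutations of $\Omega$ which map each fibre onto itself and which, together with their inverses, preserve measurability, length and membership in $\BB$.

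\begin{lemma}\label{cut}
Let $K\in\BB$.
\begin{enumerate}
\item[(a)] If $f\in M$ and $f\leq|K|$, then $K$ has a subset in $\BB$ of length $f$.
\item[(b)] If $|K|\leq e(h_1)+\dots+e(h_m)$ with $h_i\in H$, then $K$ is a disjoint union of sets $K_i\in\BB$ with $|K_i|=e(k_i)$ and $k_i\leq h_i$.
\item[(c)] If $K^*\in\BB$ is disjoint from $K$ and $|K^*|=|K|$, then some element of $G$ exchanges $K$ and $K^*$ and fixes everything else.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $K$ as a disjoint union of sets $(f_i,g_i]$. In $M$ we have $f=\sum l_i$ with $l_i\leq g_i-f_i$. Take $\bigcup(f_i,f_i+l_i]$.

(b) Split off a subset of length $|K|\land e(h_1)$, apply Proposition \ref{down}, and use induction.

(c) By Riesz decomposition in $M$, we can partition $K$ into sets $(f_i,f_i+l_i]$ and $K^*$ into sets $(f_i^*,f_i^*+l_i]$, with all endpoints in $M$. Exchange corresponding sets by fibrewise translation.
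\end{proof}

Let $\widetilde O$ be the set of pairs $(a,X)$, where $a\in E$ and $X$ is measurable with $|X|=e(a)$. We declare $(a,X)\perp(b,Y)$ iff $a\perp b$ and $X\cap Y=\emptyset$, and then put
$$(a,X)\oplus(b,Y)=(a\oplus b,Z),$$
where $Z$ is the measurable set containing $X\cup Y$ with $|Z|=e(a\oplus b)$. By Lemma \ref{rules}(a), $Z$ exists and is unique. Each of its fibres is either the fibre of $X\cup Y$ or full.

\begin{lemma}\label{big}
$\widetilde O$ is an orthoalgebra, in which $(a,X)\leq(b,Y)$ iff $a\leq b$ and $X\subseteq Y$. The group $G$ acts on $\widetilde O$ by the automorphisms $\gamma(a,X)=(a,\gamma X)$.
\end{lemma}
\begin{proof}
Suppose that $a\oplus b\oplus c$ exists. Where $e_p(a\oplus b)=1$, we have $e_p(c)=0$. Hence $((a,X)\oplus(b,Y))\oplus(c,W)$ exists iff $X,Y,W$ are pairwise disjoint. Each fibre of the resulting set is the fibre of $X\cup Y\cup W$ or is full, so it is determined by its length $e_p(a\oplus b\oplus c)$. This description is symmetric in the three summands, which proves associativity.

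The unit is $(1,\Omega)$. The unique complement of $(a,X)$ is $(a',X')$, where $X'$ agrees with $\Omega\setminus X$ over $\dom(a)$ and is empty elsewhere. Only $(0,\emptyset)$ is orthogonal to the unit. If $(a,X)$ is orthogonal to itself, then $a\in H$ and $e(a)=0$, so $a=0$. Thus $\widetilde O$ is an orthoalgebra. If $a\leq b$ and $X\subseteq Y$, then $(a,X)\perp(b,Y)'$. The remaining assertions are immediate from the definitions.
\end{proof}

\begin{definition}
The \emph{sharp cover} of $E$ is
$$O(E)=\{(a,X)\in\widetilde O:X\sd\Omega(a)\in\BB\},$$
where $\sd$ is the symmetric difference. We define $\phi:O(E)\to E$ and $\sigma:E\to O(E)$ by $\phi(a,X)=a$ and $\sigma(a)=(a,\Omega(a))$.
\end{definition}

To treat two cases at once, we let $D$ denote either a block of $E$ or, when $E$ is a lattice, $E$ itself. Put $S_D=\bigcup\{[h]:h\in D\cap H\}$. For $p\in S_D$, the map $e_p$ preserves the meets of $D$. For $p\notin S_D$, it maps $D$ into $\{0,1\}$. Let
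$$\RR_D=\{K\in\BB:|K|\leq e(h_1)+\dots+e(h_m)\text{ for some }h_1,\dots,h_m\in D\cap H\}.$$
This is a $G$-invariant ideal of $\BB$, and its members lie over $S_D$. For $a\in D$ it contains the set
$$Q_a=(0,\nu_a]\cup(1-\nu_a,1].$$

\begin{lemma}\label{small}
Let $a\in D$.
\begin{enumerate}
\item[(a)] If $K\in\RR_D$, then $K\cap\Omega(a)\in\RR_D$.
\item[(b)] If $(a,X)\in O(E)$, then $X\sd\Omega(a)\in\RR_D$.
\item[(c)] If $h\in D\cap H$ and $a\perp h$, then $(e(a),e(a)+e(h)]\in\RR_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\nu=\nu_a$.

(a) By (\ref{nu}), $\Omega(a)$ contains $(0,\nu]$ and misses $(1-\nu,1]$. So we may assume $K\subseteq(\nu,1-\nu]$. By Lemma \ref{cut}(b), we may also assume $|K|=e(k)$ with $k\in D\cap H$. Put $l=k\land_D(a\ominus n(a))$. Then $e(l)=e(k)\land(e(a)-\nu)$, and $e(k)\leq1-2\nu$. Thus $e(l)=e(k)$ where $e(a)=1-\nu$, and $e(l)=0$ where $e(a)=\nu$. The subset of $K$ of length $e(l)$ given by Lemma \ref{cut}(a) is therefore $K\cap\Omega(a)$.

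(b) The sets $X\setminus\Omega(a)$ and $\Omega(a)\setminus X$ have the same length, which is at most $e(a)\land(1-e(a))=\nu$.

(c) By (\ref{nu}), the set in question is contained in
$$K=(\nu,(\nu+e(h))\land1]\cup(1-\nu,(1-\nu+e(h))\land1]\in\RR_D.$$
Since $K$ lies over $[h]$, the set equals $(K\cap\Omega(a\oplus h))\setminus(K\cap\Omega(a))$. Apply (a).
\end{proof}

Let $\mathcal A_D$ consist of all $X\subseteq\Omega$ such that $X\cap K\in\RR_D$ for every $K\in\RR_D$. This is a $G$-invariant Boolean algebra, and $\RR_D$ is an ideal in it. By Lemma \ref{small}, if $a\in D$ and $(a,X)\in O(E)$, then $X$ and $\Omega(a)$ belong to $\mathcal A_D$ and are congruent modulo $\RR_D$.

\begin{proposition}\label{sub}
$O(E)$ is a $G$-invariant sub-effect algebra of $\widetilde O$. The orbits of $G$ in $O(E)$ are the fibres of $\phi$.
\end{proposition}
\begin{proof}
Let $(a,X)\oplus(b,Y)=(a\oplus b,Z)$ in $\widetilde O$, and let $B$ be a block containing $a,b$. Put $h=a\land b\in H$ and $j=a\lor_Bb$, so that $j\oplus h=a\oplus b$. By Lemma \ref{small}(c),
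\begin{equation}\label{defect}
T(a,b)=(0,e(h)]\cup(e(j),e(j)+e(h)]\in\RR_B.
\end{equation}
We claim that
$$Z\sd\Omega(a\oplus b)=(X\sd\Omega(a))\sd(Y\sd\Omega(b))\sd T(a,b).$$
Over $S_B$ this holds because $Z=X\sd Y$ and $T(a,b)=\Omega(a)\sd\Omega(b)\sd\Omega(a\oplus b)$ there. Over the other points, all four terms are empty. Hence, if two of the three pairs belong to $O(E)$, so does the third. The unit belongs to $O(E)$, so $O(E)$ is a sub-effect algebra.

Let $(a,X)\in O(E)$, let $B$ be a block containing $a$, and let $\gamma\in G$. By (\ref{nu}), $\Omega(a)$ differs from a union of full fibres only inside $Q_a$. Thus $\gamma\Omega(a)\sd\Omega(a)$ is a member of $\mathcal A_B$ contained in $Q_a\cup\gamma Q_a$, and so it belongs to $\RR_B$. It follows that $\gamma X$, $\gamma\Omega(a)$ and $\Omega(a)$ are congruent modulo $\RR_B$. Hence $\gamma(a,X)\in O(E)$.

Finally, $X\setminus\Omega(a)$ and $\Omega(a)\setminus X$ are disjoint members of $\RR_B$ of equal length. By Lemma \ref{cut}(c), $(a,X)$ lies in the orbit of $\sigma(a)$.
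\end{proof}

\begin{proposition}\label{meets}
Let $x=(a,X)$ and $y=(b,Y)$ belong to $\phi^{-1}(D)$. There is $d\leq n(a)\land n(b)$ with
$$e(d)=(e(a)\land e(b))-|X\cap Y|.$$
The meet of $x$ and $y$ in $\phi^{-1}(D)$ exists. It has the form $((a\land_Db)\ominus d,Z)$, where $Z$ agrees with $X\cap Y$ over $S_D$.
\end{proposition}
\begin{proof}
Put $W=\Omega(a)\cap\Omega(b)$ and $f=|W|-|X\cap Y|$. The sets $W$ and $X\cap Y$ are congruent modulo $\RR_D$, so their two differences belong to $\RR_D$. Also, $f=|X\setminus Y|\land|Y\setminus X|$. Thus $f$ is a nonnegative difference of two members of $M$, and $f\in M$. The last formula shows that $f$ lies below $e(a)$, $1-e(a)$, $e(b)$ and $1-e(b)$. So $f\leq e(n(a)\land n(b))$, and Proposition \ref{down} gives $d$.

Put $m=a\land_Db$. Then $d\leq m$ and $d\leq a'\leq m'$. By Lemma \ref{rules}(b), $c=m\ominus d$ satisfies $e(c)=e(m)-e(d)$, which equals $|X\cap Y|$ on $S_D$. Let $Z$ agree with $X\cap Y$ over $S_D$ and with $\Omega(c)$ elsewhere. Then
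$$Z\sd\Omega(c)=((X\cap Y)\sd W)\sd(e(c),e(c)+e(d)]\in\RR_D,$$
so $(c,Z)\in\phi^{-1}(D)$. Outside $S_D$, all sets occurring in $\phi^{-1}(D)$ have empty or full fibres. As $e$ is isotone, the inclusions required by Lemma \ref{big} need only be checked over $S_D$. In particular, $(c,Z)\leq x,y$.

Let $(v,V)\in\phi^{-1}(D)$ be another lower bound. Over $S_D$ we have $V\subseteq Z$ and $e(v)\leq e(c)$. It remains to show that $v\leq c$. Put $w=v\lor_Dc\leq m$, and suppose $w\neq c$. Since $w\ominus c\leq d$, some point $p$ contains $w\ominus c$. Then $d\in p$, so $p\in S_D$. Since $d\leq m'$, the elements $v',c',w'$ belong to $p$. From $w'=v'\land_Dc'$ and Lemma \ref{rules}(a) we get
$$e_p(w)=\max(e_p(v),e_p(c))=e_p(c).$$
This contradicts $e_p(w\ominus c)>0$.
\end{proof}

\begin{theorem}\label{cover}
Let $E$ be a tame effect algebra. Then $O(E)$ is an orthoalgebra, $\phi$ is a surjective morphism, and $\sigma$ is an isotone section of $\phi$. Moreover, the following hold.
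\begin{enumerate}
\item[(a)] The fibres of $\phi$ are the orbits of $G$. The fixed points of $G$ form a sub-effect algebra, which $\phi$ maps isomorphically onto $E_S$.
\item[(b)] If $\phi(x)=a\oplus b$, then $x=y\oplus z$ with $\phi(y)=a$ and $\phi(z)=b$. Thus $E$ is the orbit space $O(E)/G$ with the induced partial sum.
\item[(c)] $B\mapsto\phi^{-1}(B)$ is a bijection from the blocks of $E$ onto the blocks of $O(E)$. Its inverse is $A\mapsto\phi(A)$.
\item[(d)] $O(E)$ is an orthomodular lattice iff $E$ is lattice ordered. In this case $\sigma$ is a $0,1$-lattice embedding, and $a\compat b$ iff $\sigma(a)\compat\sigma(b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The opening assertions and the first part of (a) follow from Lemma \ref{big} and Proposition \ref{sub}.

(b) Choose $\gamma\in G$ with $x=\gamma\sigma(a\oplus b)$. Put $y=\gamma\sigma(a)\leq x$ and $z=x\ominus y$.

(a) If $a$ is sharp, then $e(a)$ takes only the values $0$ and $1$, so $a$ has just one preimage. Otherwise $Q_a\neq\emptyset$, and $(a,\Omega(a)\sd Q_a)$ is a second preimage. Thus $\phi$ maps the fixed points bijectively onto $E_S$. By (b), the inverse map is a morphism.

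(c) Let $B$ be a block. By Proposition \ref{meets}, $\phi^{-1}(B)$ is an orthomodular lattice. Suppose that $(a,X)$ and $(b,Y)$ have meet $0$ in it. Then $a\land_Bb\in H$, and $X,Y$ are disjoint over $S_B$. The element $a\dm_Bb'$ lies below $a\land_Bb$, so it belongs to $B\cap H$. Its image under $e$ vanishes on $S_B$, because $e(a)+e(b)\leq1$ there. Hence this element is $0$, that is, $a\perp b$. Outside $S_B$, the fibres of $X$ and $Y$ are then not both full, so $X\cap Y=\emptyset$. Thus disjoint elements of $\phi^{-1}(B)$ are orthogonal, and $\phi^{-1}(B)$ is a Boolean algebra.

If $A$ is a block of $O(E)$, then $\phi(A)$ is internally compatible and contains $1$. So it lies in a block $B$, and $A=\phi^{-1}(B)$ by maximality. Conversely, for every block $B$, the Boolean algebra $\phi^{-1}(B)$ lies in a block $\phi^{-1}(B_1)$. Then $B\subseteq B_1$, so $B=B_1$.

(d) If $O(E)$ is a lattice, then $\phi(\sigma(a)\land\sigma(b))$ is the meet of $a$ and $b$. Conversely, let $E$ be a lattice. By Proposition \ref{meets} with $D=E$, so is $O(E)$. In that proposition, $d=0$ whenever the fibres of $X$ and $Y$ are comparable at every point. This gives $\sigma(a)\land\sigma(b)=\sigma(a\land b)$. It also applies to $\sigma(a)'$ and $\sigma(b)'$, whose fibres are upper intervals. Hence $\phi(\sigma(a)\lor\sigma(b))=a\lor b$. Since $\sigma(a)\lor\sigma(b)\leq\sigma(a\lor b)$ and $\phi^{-1}(0)=\{0\}$, these two elements are equal. The last assertion follows from (c).
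\end{proof}

\section{Smearings of orthomodular lattices}

We now go in the opposite direction and add unsharp elements to an orthomodular lattice. The construction is related to the coatom construction of Bruns and Roddy \cite{BR}, to the substitution of MV-chains for atoms \cite{XLY}, and to the triples of \cite{J10}.

Let $L$ be an orthomodular lattice. Let $\delta_1,\dots,\delta_r$ be nonzero elements of $L$, not necessarily distinct or compatible, and let $N_1,\dots,N_r$ be nontrivial MV-algebras. For $x=(x_0,x_1,\dots,x_r)\in L\times N_1\times\dots\times N_r$, put
$$u(x)=\{i\geq1:x_i\neq0,1\}.$$

\begin{definition}
The \emph{smearing} $L[\delta,N]$ is the set of all $x$ such that
\begin{enumerate}
\item[(S1)] for $i\geq1$, $x_i=1$ iff $\delta_i\leq x_0$;
\item[(S2)] the family consisting of $x_0$ and the $\delta_i$, $i\in u(x)$, is pairwise orthogonal.
\end{enumerate}
It is a \emph{finite smearing} of $L$ iff all $N_i$ are finite.
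\end{definition}

One may think of $x$ as $x_0$ plus the fraction $x_i$ of each $\delta_i$, $i\in u(x)$. Let $U=u(x)\cup u(y)$. We declare $x\perp y$ iff the family $x_0,y_0,\delta_i$ ($i\in U$) is pairwise orthogonal and $x_i\perp y_i$ for $i\in U$. The sum $z=x\oplus y$ is then given by
\begin{equation}\label{sum}
z_0=x_0\lor y_0\lor\bigvee\{\delta_i:i\in U,\ x_i\oplus y_i=1\},\qquad z_i=x_i\oplus y_i\quad(i\in U).
\end{equation}
Its other coordinates are $0$ or $1$, as dictated by (S1).

\begin{proposition}\label{smear}
$L[\delta,N]$ is a lattice ordered effect algebra, with coordinatewise order and meets. A finite smearing is sharply dominating and has only finitely many hypermeager elements.
\end{proposition}
\begin{proof}
The sum $z$ satisfies (S1) and (S2). An element of $L$ is orthogonal to a join iff it is orthogonal to each term. Hence $(x\oplus y)\oplus t$ exists iff the family $x_0,y_0,t_0,\delta_i$ ($i\in U\cup u(t)$) is pairwise orthogonal and $x_i\oplus y_i\oplus t_i$ exists for these $i$. Note that both conditions fail if $z_i=1$ for some $i\in u(t)$. The result is given by (\ref{sum}) with three summands, so $\oplus$ is associative.

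Only $0$ is orthogonal to $1$. The unique complement $y'$ of $y$ is determined by $u(y')=u(y)$ and
$$(y')_0=\Big(y_0\lor\bigvee_{i\in u(y)}\delta_i\Big)',\qquad (y')_i=(y_i)'\quad(i\in u(y)).$$
By orthomodularity, an element of $L$ is orthogonal to $(y')_0$ and to all $\delta_i$, $i\in u(y)$, iff it lies below $y_0$. So $x\perp y'$ iff $x_0\leq y_0$, $\delta_i\leq y_0$ for $i\in u(x)\setminus u(y)$, and $x_i\leq y_i$ for $i\in u(x)\cap u(y)$. By (S1), this is the coordinatewise order.

The coordinatewise meet $m$ of $x$ and $y$ satisfies (S1). Let $i\in u(m)$, say $i\in u(x)$. Then $\delta_i\perp x_0\geq m_0$. For any other $j\in u(m)$, we have $j\in u(x)$ or $\delta_j\leq x_0$, so $\delta_i\perp\delta_j$. Thus $m$ satisfies (S2).

It follows that $x$ is sharp iff all $x_i$, $i\geq1$, are sharp. Suppose that the $N_i$ are finite. To get the least sharp element above $x$, replace each $x_i$, $i\in u(x)$, by the least sharp $s_i\geq x_i$, add to $x_0$ those $\delta_i$ for which $s_i=1$, and adjust the other coordinates by (S1). Finally, $x\perp x$ forces $x_0=0$.
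\end{proof}

For the rest of this section, $E$ is a lattice ordered effect algebra. For $h\in H$ and $b\in E$, put
$$h^b=(h\land b)\lor(h\land b')\leq h.$$
By Proposition \ref{known}(d), $h^b\compat b$. Since $2e(h)\leq1$, the function $e(h^b)$ equals $e(h)$ on $\dom(b)$ and vanishes elsewhere. Consequently,
\begin{equation}\label{criterion}
h\compat b\quad\text{iff}\quad[h]\subseteq\dom(b).
\end{equation}
Indeed, the inclusion gives $h=h^b$. Conversely, a block containing $h$ and $b$ sees every point of $[h]$.

\begin{lemma}\label{partition}
Let $F$ be a nonempty finite subset of $E$, and put $w=\bigvee_{a\in F}\nu_a$. There are nonzero $h_1,\dots,h_r\in H$, $r\geq0$, with pairwise disjoint sets $V_i=[h_i]$, such that $w=\sum_ie(h_i)$ and the following hold for all $a\in F$.
\begin{enumerate}
\item[(a)] Each $V_i$ is contained in $\dom(a)$ or is disjoint from it.
\item[(b)] If $e(a)$ is not constantly $0$ on $V_i$, and is neither constantly $0$ nor constantly $1$ on $V_j$, then $h_i\compat h_j$.
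\end{enumerate}
\end{lemma}
\begin{proof}
Call a set of points \emph{good} iff it has the form $[h]$, where $h\in H$ and $e(h)=w$ on $[h]$. The operations $h\land k$, $h\dm k$ and $h^b$ show that good sets are closed under intersection, under difference, and under intersection with any $\dom(b)$.

Fix $a\in F$, and list $F$ as $b_1=a,b_2,\dots,b_m$. Put $k_0=0$ and
$$k_j=k_{j-1}\lor n(b_j)^{k_{j-1}}.$$
Each $k_j$ is a join of two compatible members of $H$, so $k_j\in H$. A point $p\in[k_m]$ lies in every $\dom(k_j)$, because $k_m\leq k_m'\leq k_j'$. Hence $e_p(k_m)=w(p)$. Thus $[k_m]$ is a good set containing $[k_1]=[n(a)]$. Put
$$U_a=[k_m]\cap\bigcap_{b\in F}\dom(a\land n(b)).$$
This set is good. It still contains $[n(a)]$, since $n(a)\leq a'\leq(a\land n(b))'$.

Outside $U_a$, the function $e(a)$ takes only the values $0$ and $1$. Taking a meet with $a$, we see that $(U_b\setminus U_a)\cap[a]$ is good. Let $V_1,\dots,V_r$ be the atoms of the finite ring of sets generated by
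$$U_b,\qquad U_b\cap\dom(a),\qquad(U_b\setminus U_a)\cap[a]\qquad(a,b\in F).$$
These atoms are good and partition the support of $w$. Let $h_i$ be the corresponding elements. Then $w=\sum_ie(h_i)$, and (a) holds.

Under the assumptions of (b), $V_j\subseteq U_a$. So $h_j\leq k$, where $k$ corresponds to $U_a$. If $V_i\subseteq U_a$, then also $h_i\leq k$, and we are done. Otherwise $e(a)=1$ on $V_i$, so $V_i$ is covered by the sets $[a\land n(b)]$, $b\in F$. By the definition of $U_a$ and (\ref{criterion}), $h_j\compat a\land n(b)$. Applying (\ref{criterion}) again, we get $[a\land n(b)]\subseteq\dom(h_j)$. Thus $V_i\subseteq\dom(h_j)$, and $h_i\compat h_j$.
\end{proof}

The map $\sigma$ preserves meets but need not preserve sums. On a finite set, its failure to preserve sums can be confined below finitely many elements $\delta_i$, which we then smear.

\begin{proposition}\label{local}
Let $F\subseteq E$ be finite and closed under complements, with $1\in F$. There is a map $\iota$ from $F$ to a finite smearing of $O(E)$ such that $\iota(1)=1$, $\iota(a)=0$ only for $a=0$, and $\iota$ preserves all relations $a\land b=c$ and $a\oplus b=c$ that hold in $F$.
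\end{proposition}
\begin{proof}
Take $w,h_i,V_i$ from Lemma \ref{partition}. For the moment, let $N_i=\prod_{p\in V_i}C_p$. For $a\in F$, let $a_i\in N_i$ be the restriction of $e(a)$ to $V_i$, and put $u(a)=\{i:a_i\neq0,1\}$. By Lemma \ref{partition}(a), $i\in u(a)$ iff $V_i$ meets both $[a]$ and $[a']$. Hence $u(a')=u(a)$, and
\begin{equation}\label{spread}
V_i\subseteq\dom(b)\quad\text{if $i\in u(a)$ and $b\in F$ is comparable with $a$ or $a'$.}
\end{equation}

\emph{The elements $\delta_i$.} Let $K\in\BB$ be the union of $(0,w]$ and of the sets $T(a,b)$ from (\ref{defect}), for all orthogonal pairs $a,b\in F$. Since $|T(a,b)|\leq2w$, the length of $K$ is bounded by a multiple of $\sum_ie(h_i)$. By Lemma \ref{cut}(b), $K$ is a finite disjoint union of sets $K_{ij}\in\BB$ with $|K_{ij}|=e(h_{ij})$ and $h_{ij}\leq h_i$. The part of $K$ over $V_i$ is $\bigcup_jK_{ij}$, and it is nonempty. In the orthomodular lattice $O(E)$, put
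$$\delta_i=\bigvee_j\,(h_{ij},K_{ij}).$$

By Lemmas \ref{rules}(d) and \ref{big}, elements of $O(E)$ satisfy
\begin{equation}\label{below}
(h,Y)\leq(a,X)\quad\text{whenever $h\in H$ and $Y\subseteq X$.}
\end{equation}
The following hold for $a\in F$.
\begin{enumerate}
\item[(i)] If $a_i=1$, then $\delta_i\leq\sigma(a)$.
\item[(ii)] If $a_i=0$ and $V_i\subseteq\dom(a)$, then $\delta_i\perp\sigma(a)$.
\item[(iii)] If $\delta_i\leq\sigma(a)$, then $a_i\neq0$. In particular, $\delta_i\neq0$.
\item[(iv)] If $i\neq j$ and $h_i\compat h_j$, then $\delta_i\perp\delta_j$.
\end{enumerate}
Here (i) and (ii) follow from (\ref{below}), and (iii) holds because $K$ is nonempty over $V_i$. In (iv), the elements $h_i,h_j$ are compatible and disjoint, hence orthogonal. So every term of the join $\delta_i$ is orthogonal to every term of $\delta_j$.

\emph{The map $\iota$.} Put
$$\iota(a)=(a_0,a_1,\dots,a_r),\qquad a_0=\sigma(a)\land\bigwedge_{i\in u(a)}\delta_i'.$$
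By Lemma \ref{partition}(b) and (iv), $\delta_i\perp\delta_j$ whenever $i\neq j$, $a_i\neq0$ and $j\in u(a)$. This gives (S2). Together with (i), it also shows that $a_i=1$ implies $\delta_i\leq a_0$. Conversely, if $\delta_i\leq a_0$, then $i\notin u(a)$, and $a_i=1$ by (iii). Thus $\iota(a)\in O(E)[\delta,N]$. Clearly $\iota(1)=1$. If $\iota(a)=0$, then $\sigma(a)=a_0=0$, so $a=0$.

\emph{Meets.} Let $c=a\land b$ in $F$, and put $U=u(a)\cup u(b)$. For $i\geq1$ we have $c_i=a_i\land b_i$, so $u(c)\subseteq U$. If $i\in U\setminus u(c)$, then $c_i=0$, and $\delta_i\perp\sigma(c)$ by (\ref{spread}) and (ii). Therefore
$$a_0\land b_0=\sigma(c)\land\bigwedge_{i\in U}\delta_i'=c_0.$$

\emph{Sums.} Let $c=a\oplus b$ in $F$, and again put $U=u(a)\cup u(b)$. Let $i\in U\cup u(c)$. By (\ref{spread}) and (\ref{criterion}), the elements $a,b,h_i$ lie in a block, so $c_i=a_i\oplus b_i$. It follows that $u(c)\subseteq U$, and that $c_i=1$ for $i\in U\setminus u(c)$.

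For $i\in U\setminus u(a)$ we have $a_i=0$ and $(a')_i=1$, and so $\delta_i\perp\sigma(a)$. The same holds with $b$ in place of $a$. Lemma \ref{partition}(b), applied to $a'$ and $b'$, now shows that the $h_i$, $i\in U$, are pairwise compatible. Hence they lie in one block $B$ together with $a$ and $b$. The $\delta_i$, $i\in U$, are pairwise orthogonal; let $\delta$ be their join. In the Boolean algebra $\phi^{-1}(B)$ we obtain
$$a_0=\sigma(a)\land\delta',\qquad b_0=\sigma(b)\land\delta',$$
$$c_0=(\sigma(c)\land\delta')\lor\bigvee\{\delta_i:i\in U,\ c_i=1\}.$$

Consider $\sigma(a\land b)$ and $\sigma(c)\ominus\sigma(a\lor b)$. Both are mapped by $\phi$ to $a\land b\in H$, and their sets are the two parts of $T(a,b)$. These sets are contained in $K$ and lie over $[n(a)]\subseteq\bigcup_{i\in U}V_i$. By (\ref{below}), both elements lie below $\delta$. Since $\sigma$ is a lattice homomorphism, we get
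$$a_0\land b_0=0,\qquad a_0\lor b_0=\sigma(c)\land\delta'.$$
Comparing with (\ref{sum}), we see that $\iota(c)=\iota(a)\oplus\iota(b)$.

\emph{Making the $N_i$ finite.} This step is the usual one for MV-algebras. Fix $i$, and choose finitely many points of $V_i$ that separate the distinct functions among the $a_i$, $a\in F$. At such a point $p$, the order and the sum relations among the values $e_p(a)$ form a finite system of homogeneous linear equations and strict inequalities, in which the unit is one of the unknowns. The system is solvable in a totally ordered abelian group. By elimination of variables it is solvable in $\mathbb Q$, and hence in $\mathbb Z$. A solution places the values in a finite MV-chain.

Taking the product of these chains, we obtain an injection of $\{a_i:a\in F\}$ into a finite MV-algebra that preserves $0$, $1$ and all meet and sum relations. Replace $N_i$ by this algebra and $a_i$ by its image. This changes neither $a_0$ nor $u(a)$, so all the properties of $\iota$ are retained.
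\end{proof}

\begin{theorem}\label{ultra}
For an effect algebra $E$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is lattice ordered.
\item[(b)] $E$ embeds, as a sub-effect algebra and a sublattice, into an ultraproduct of finite smearings of an orthomodular lattice.
\end{enumerate}
The orthomodular lattice in (b) can be taken to be $O(E)$.
\end{theorem}
\begin{proof}
(b) implies (a) by Proposition \ref{smear}. Assume (a). On the directed set of all $F$ as in Proposition \ref{local}, choose an ultrafilter containing every set $\{F:F\supseteq F_0\}$. The maps of that proposition induce a map $\iota$ from $E$ to the ultraproduct. It preserves $1$, sums and meets, and sends only $0$ to $0$. Hence it preserves differences, complements and joins. If $\iota(a)\leq\iota(b)$, then $\iota(a\dm b)=0$, so $a\leq b$. Thus $\iota$ is an isomorphism onto its image.
\end{proof}

Lattice ordered effect algebras form a variety with respect to the total operations $(a\land b')\oplus b$, $a'$ and $0$; see \cite{CHK}. A \emph{state} is a morphism into the real unit interval.

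\begin{corollary}~
\begin{enumerate}
\item[(a)] An identity, or any universal sentence, holds in all lattice ordered effect algebras iff it holds in all finite smearings of orthomodular lattices.
\item[(b)] Every lattice ordered effect algebra embeds, as a sub-effect algebra and a sublattice, into a sharply dominating lattice ordered effect algebra.
\item[(c)] Free lattice ordered effect algebras are Archimedean.
\item[(d)] A lattice ordered effect algebra $E$ has a state iff $O(E)$ has a state.
\end{enumerate}
\end{corollary}
\begin{proof}
Universal sentences pass to ultraproducts and subalgebras, and sharp domination is a first-order property. This gives (a) and (b). By (a), a free algebra embeds into a product of finite smearings. These are Archimedean, because a nonzero element with all multiples defined would give infinitely many hypermeager elements. This proves (c).

A state on $E$ can be composed with $\phi$. Conversely, let $m$ be a state on $O(E)$. For any states $s_i$ on the finite MV-algebras $N_i$, formula (\ref{sum}) shows that
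$$x\mapsto m(x_0)+\sum_{i\in u(x)}m(\delta_i)s_i(x_i)$$
is a state on $O(E)[\delta,N]$. The limit of such states along the ultrafilter restricts to a state on $E$.
\end{proof}

\section{Orthocompleteness and sharp elements}

Problem 10.1 of \cite{J10} asks whether an orthocomplete homogeneous effect algebra $E$ must be a lattice when $E_S$ is a lattice. For partial results in the finite case, and for the need for homogeneity, see \cite{BK,BKZ}. Points give a short solution.

It is known that such an $E$ is sharply dominating \cite{J10}. We need this fact in a more precise form.

\begin{lemma}\label{hat}
Let $E$ be orthocomplete and homogeneous. Every $a\in E$ has a least sharp upper bound $\widehat a$, and the following hold.
\begin{enumerate}
\item[(a)] If $a\leq w$ and $a\land w'=0$, then $\widehat a\leq w$.
\item[(b)] If $a\oplus b\oplus c=1$, then $\widehat a=a\oplus b_1\oplus c_1$ for some $b_1\leq b$ and $c_1\leq c$.
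\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{tame}, $E$ is tame. Let $a\oplus b\oplus c=1$. As $E$ is Archimedean, Zorn's lemma gives a maximal family of nonzero elements of $[0,n(a)]$, repetitions allowed, whose finite sums exist and lie below $b$. Let $b_1$ be its sum. Then $b_2=b\ominus b_1$ is disjoint from $n(a)$, and hence from $a$. Define $c_1,c_2$ in the same way, and put $t=a\oplus b_1\oplus c_1$. This element is a supremum of elements $a\oplus q$, where $q$ is a finite sum of members of $[0,n(a)]$.

Let $a\leq w$ and $a\land w'=0$. In a block containing $a$ and $w$, each $a\oplus q$ is disjoint from $w'$, so it lies below $w$. Thus $t\leq w$. This applies in particular to every sharp $w\geq a$.

It remains to show that $t$ is sharp. In a block containing $a,b_1,b_2,c_1,c_2$, the element $a$ is disjoint from $t'=b_2\oplus c_2$, hence from $n(t)$, and hence from $t'\oplus n(t)$. So the preceding paragraph applies to $w=t\ominus n(t)$, and $n(t)=0$.
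\end{proof}

\begin{theorem}\label{problem}
Let $E$ be an orthocomplete homogeneous effect algebra. If $E_S$ is a lattice, then so is $E$.
\end{theorem}
\begin{proof}
By Proposition \ref{known}(c), $E_S$ is an orthomodular lattice. We begin with three observations.

(1) \emph{If $s$ is sharp, $a,b\leq s$ and $a\perp b$, then $a\oplus b\leq s$.} By Lemma \ref{hat}(b), there is $d\leq b$ with $d\perp\widehat a$ and $a\oplus b\leq\widehat a\oplus d$. The elements $\widehat a$ and $\widehat d$ are orthogonal and lie below $s$. Their sum is their join in $E_S$, so it lies below $s$.

(2) \emph{If $e_p(a)=e_p(b)=1$, then $p$ contains a sharp lower bound of $a,b$.} Since $n(a),n(b)\notin p$, there is $h\in p\cap H$ below $a,b$ and disjoint from $n(a)$ and $n(b)$. Then $h\land a'=h\land b'=0$, so $\widehat h\leq a,b$ by Lemma \ref{hat}(a).

(3) \emph{If $x\leq y$ and $p\in\dom(x)$, then $e_p(y\ominus x)=e_p(y)-e_p(x)$.} Otherwise Lemma \ref{rules}(a) gives $e_p(x')=e_p(y)=1$ and $y\ominus x\notin p$. By (2), there is a sharp $s\in p$ with $x,y'\leq s'$. By (1), $x\oplus y'\leq s'$. Thus $s\leq y\ominus x$, a contradiction.

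Write $x^\circ$ for the greatest sharp element below $x$. Let $a,b\in E$, and let $m$ be a maximal lower bound of $a,b$ lying above the meet of $a^\circ,b^\circ$ in $E_S$. Let $v\leq a,b$. We show that $v\leq m$. Since $v^\circ\leq m$, there is a maximal lower bound $t\geq v^\circ$ of $v,m$. Suppose that $t\neq v$.

No nonzero sharp element lies below $v\ominus v^\circ$. So $v\ominus t$ is not sharp, and it belongs to some point $p$. By (2), $0<e_p(v\ominus v^\circ)<1$. Since $e_p(v^\circ)\in\{0,1\}$, Lemma \ref{rules}(a) gives
$$e_p(t)<e_p(v)=e_p(v\ominus v^\circ)<1.$$
In particular $v'\in p$, so $p\in\dom(t)$.

Also $p\in\dom(m)$. Indeed, if $e_p(a)=e_p(b)=1$, then $m\in p$ by (2). Otherwise one of these values lies strictly between $0$ and $1$, and then $m'\in p$.

By the maximality of $m$, one of $a\ominus m$ and $b\ominus m$ is not in $p$. So (3) gives $e_p(m)\geq e_p(v)>e_p(t)$. By (3) again, $m\ominus t\in p$. Thus $m\ominus t$ and $v\ominus t$ have a nonzero common lower bound, contrary to the maximality of $t$. Hence $m=a\land b$.
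\end{proof}

\section{Examples and counterexamples}

\begin{example}
If $E$ is an orthoalgebra, it has no points, and $O(E)\cong E$. If $E$ is an MV-algebra, then $O(E)$ is a Boolean algebra, and Theorem \ref{cover} gives an orbit representation as in \cite{J07a}. If $E$ is finite and homogeneous, then $\Omega$ and $O(E)$ are finite, and we recover the main result of \cite{J03}. For complete lattices we recover the main result of \cite{J07b}.
\end{example}

\begin{example}
Let $C=\{0,\frac12,1\}$, and let $MO_2$ be the six-element orthomodular lattice. The eighteen-element firefly algebra of \cite{J01} is $C\times MO_2$. It is the smearing of $\{0,1\}\times MO_2$ by $C$ at the element $(1,0)$. It has one point, and its sharp cover is $\{0,1\}^2\times MO_2$. The group $G$ exchanges the two central atoms.

Repetitions among the $\delta_i$ produce new blocks. Smearing $\{0,1\}$ with $\delta_1=\delta_2=1$ and $N_1=N_2=C$ gives the horizontal sum of two copies of $C$. Its sharp cover is $MO_2$.
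\end{example}

Tameness cannot be omitted from Theorem \ref{cover}, even if we ask only for the statement about blocks.

\begin{proposition}
There is a countable homogeneous effect algebra $E$ with the following property: no orthoalgebra $O$ admits a surjective morphism $\phi:O\to E$ under which the preimage of every block is a Boolean algebra.
\end{proposition}
\begin{proof}
Let $W$ be the Wright triangle. This is the fourteen-element orthoalgebra with atoms $u_1,u_2,u_3,v_1,v_2,v_3$, where $u_i\oplus u_j\oplus v_k=1$ whenever $\{i,j,k\}=\{1,2,3\}$. Let $s:W\to C=\{0,\frac12,1\}$ be the morphism with $s(u_i)=\frac12$ and $s(v_i)=0$. Put
$$E=\{(x,f)\in W\times C^{\mathbb N}:f(n)=s(x)\text{ for all but finitely many }n\}.$$
This is a countable sub-effect algebra of the product. A hypermeager element has the form $(0,f)$, where $f$ has finite support. Such an element can be decomposed coordinatewise below any sum, so $E$ is homogeneous.

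Suppose that $\phi$ exists. Put $a_i=(u_i,\frac12)$, with constant second coordinate, and choose $x_i\in O$ with $\phi(x_i)=a_i$. For $i<j$, choose a block $B_{ij}$ containing the orthogonal pair $a_i,a_j$, and put $A_{ij}=\phi^{-1}(B_{ij})$. The meet of $x_i,x_j$ in $A_{ij}$ is mapped to a hypermeager element. Choose $n$ outside the supports of these three elements, and let $m:O\to C$ be $\phi$ followed by evaluation at $n$. Then, in the Boolean algebra $A_{ij}$,
$$m(x_i\land x_j)=0,\qquad m(x_i\lor x_j)=1.$$

Let $t=(0,f)$, where $f(n)=\frac12$ and $f$ vanishes elsewhere. Choose $y\in O$ with $\phi(y)=t$. Since $t\leq a_i,a_i'$ for all $i$, Proposition \ref{known}(b) shows that $[0,y]$ is contained in all three $A_{ij}$. So $y\land x_i$ is the same in the two of them that were chosen to contain $x_i$. The displayed equations now give
$$m(y\land x_i)+m(y\land x_j)=m(y)=\tfrac12\qquad(i<j).$$
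Hence $m(y\land x_1)=\frac14$, which does not belong to $C$.
\end{proof}

In this example the meets $a_i\land a_i'$ do not exist, so the blocks containing $a_i$ are not lattices.

\begin{question}
Let $E$ be a homogeneous effect algebra all of whose blocks are MV-algebras. Is $E$ a block-preserving image of an orthoalgebra?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} G. Bi\'nczak and J. Kaleta, \emph{Finite homogeneous effect algebras with trivial sharp elements}, arXiv:1609.06180.

\bibitem{BKZ} G. Bi\'nczak, J. Kaleta and A. Zembrzuski, \emph{Joins and meets in effect algebras}, arXiv:2107.14141.

\bibitem{BR} G. Bruns and M. Roddy, \emph{Projective orthomodular lattices}, Canad. Math. Bull. \textbf{37} (1994), 145--153.

\bibitem{CHK} I. Chajda, R. Hala\v s and J. K\"uhr, \emph{Many-valued quantum algebras}, Algebra Universalis \textbf{60} (2009), 63--90.

\bibitem{Cha} C. C. Chang, \emph{A new proof of the completeness of the \L ukasiewicz axioms}, Trans. Amer. Math. Soc. \textbf{93} (1959), 74--80.

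\bibitem{CDM} R. Cignoli, I. M. L. D'Ottaviano and D. Mundici, \emph{Algebraic Foundations of Many-Valued Reasoning}, Kluwer, Dordrecht, 2000.

\bibitem{DiN} A. Di Nola, \emph{Representation and reticulation by quotients of MV-algebras}, Ricerche Mat. \textbf{40} (1991), 291--297.

\bibitem{DP} A. Dvure\v censkij and S. Pulmannov\'a, \emph{New Trends in Quantum Structures}, Kluwer, Dordrecht, 2000.

\bibitem{FB} D. J. Foulis and M. K. Bennett, \emph{Effect algebras and unsharp quantum logics}, Found. Phys. \textbf{24} (1994), 1331--1352.

\bibitem{Hig} J. R. Higuchi, \emph{A countable three-generated orthomodular lattice with no $\sigma$-complete embedding}, arXiv:2610.14859.

\bibitem{J01} G. Jen\v ca, \emph{Blocks of homogeneous effect algebras}, Bull. Austral. Math. Soc. \textbf{64} (2001), 81--98; arXiv:1504.00354.

\bibitem{J03} G. Jen\v ca, \emph{Finite homogeneous and lattice ordered effect algebras}, Discrete Math. \textbf{272} (2003), 197--214.

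\bibitem{J04} G. Jen\v ca, \emph{Boolean algebras R-generated by MV-effect algebras}, Fuzzy Sets and Systems \textbf{145} (2004), 279--285.

\bibitem{J07a} G. Jen\v ca, \emph{A representation theorem for MV-algebras}, Soft Computing \textbf{11} (2007), 557--564.

\bibitem{J07b} G. Jen\v ca, \emph{The block structure of complete lattice ordered effect algebras}, J. Aust. Math. Soc. \textbf{83} (2007), 181--216.

\bibitem{J10} G. Jen\v ca, \emph{Sharp and meager elements in orthocomplete homogeneous effect algebras}, Order \textbf{27} (2010), 41--61.

\bibitem{JR} G. Jen\v ca and Z. Rie\v canov\'a, \emph{On sharp elements in lattice ordered effect algebras}, BUSEFAL \textbf{80} (1999), 24--29.

\bibitem{Kal} G. Kalmbach, \emph{Orthomodular Lattices}, Academic Press, London, 1983.

\bibitem{KC} F. K\^opka and F. Chovanec, \emph{D-posets}, Math. Slovaca \textbf{44} (1994), 21--34.

\bibitem{NP12} J. Niederle and J. Paseka, \emph{Triple Representation Theorem for orthocomplete homogeneous effect algebras}, Algebra Universalis \textbf{68} (2012); arXiv:1204.0607.

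\bibitem{NP13} J. Niederle and J. Paseka, \emph{Homogeneous orthocomplete effect algebras are covered by MV-algebras}, Fuzzy Sets and Systems \textbf{210} (2013); arXiv:1203.6042.

\bibitem{Rie} Z. Rie\v canov\'a, \emph{Generalization of blocks for D-lattices and lattice-ordered effect algebras}, Internat. J. Theoret. Phys. \textbf{39} (2000), 231--237.

\bibitem{Tka} J. Tkadlec, \emph{Common generalizations of orthocomplete and lattice effect algebras}, Internat. J. Theoret. Phys. \textbf{49} (2010), 3279--3285.

\bibitem{XLY} Y. Xie, Y. Li and A. Yang, \emph{The pasting constructions of lattice ordered effect algebras}, Inform. Sci. \textbf{180} (2010), 2476--2486.

\end{thebibliography}

\end{document}
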